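\documentclass[reqno,10pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\BB}{\mathcal B}
\newcommand{\RR}{\mathcal R}
\newcommand{\LL}{\mathcal L}

\begin{document}

\title{\bfseries Strict complementarity and negligible free boundaries\\ for Cahn--Hilliard equations with double obstacle potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{small}
\noindent\textbf{Abstract.}
We ask whether the Lagrange multiplier of the constraint $|u|\le1$ in the Cahn--Hilliard variational inequality can vanish on a part of the pure phases of positive measure, and whether the free boundary can have positive measure. For the viscous equation we exclude both, in every dimension and for all nontrivial data of finite energy. In fact, the multiplier is bounded away from zero on the pure phases, uniformly in time, and these phases have locally finite perimeter at almost every time. Without viscosity, degenerate points do occur. We prove that they form a null set in one dimension and for radial solutions in every dimension. The proof rests on a Lyapunov functional that yields unique continuation from sets of positive measure. For non-viscous solutions without symmetry in two and three dimensions, we obtain only the weaker result that no point stays degenerate during an interval of time.
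\end{small}

\tableofcontents

\section{Introduction}

In most phase-field models the pure phases are only approached. The double obstacle potential, proposed in \cite{OP} and analyzed in \cite{BE}, allows them to be attained. The container then splits into two pure regions and an interfacial layer, separated by a free boundary. On a bounded domain $\Omega\subset\R^n$, the evolution is governed by
\begin{subequations}\label{CH}
\begin{align}
&\partial_tu=\Delta\mu &&\text{in }\Omega\times(0,\infty),\label{CH1}\\
&\mu=\tau\partial_tu-\Delta u-u+\xi,\qquad \xi\in\partial I_{[-1,1]}(u) &&\text{in }\Omega\times(0,\infty),\label{CH2}\\
&\partial_{\mathbf n}u=\partial_{\mathbf n}\mu=0&&\text{on }\partial\Omega\times(0,\infty),\\
&u|_{t=0}=u_0&&\text{in }\Omega.
\end{align}
\end{subequations}
Here $u$ is the order parameter and $\mu$ the chemical potential. The inclusion for the multiplier $\xi$ means that $|u|\le1$, that $\xi=0$ where $|u|<1$, and that $\pm\xi\ge0$ where $u=\pm1$. The case $\tau=0$ is the model of \cite{BE}, and $\tau>0$ gives the viscous equation in the sense of \cite{NC}.

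The inclusion leaves room for the \emph{biactive set}
\[
\BB:=\{(x,t):|u(x,t)|=1,\ \xi(x,t)=0\},
\]
where the constraint is attained but exerts no force. One speaks of \emph{strict complementarity} if $\BB$ is a null set. This property determines whether the pure phases can be recovered from approximations of $u$ and $\xi$ (see Remark~\ref{REM:ACT}). It is therefore relevant to active set methods \cite{BBG}, and biactive sets are a familiar difficulty in the optimal control of variational inequalities such as the one in \cite{HW}.

The same question precedes any analysis of the \emph{free boundary}
\[
\Gamma(t):=\Omega\cap\partial\{|u(t)|<1\}.
\]
Near the phase $u=1$, the function $1-u$ solves an obstacle problem with right-hand side $\mu+u$, which equals $\xi$ on the contact set. The classical theory \cite{Caf,CPS,FGS} starts from the assumption that the right-hand side is bounded away from zero. Prescribed degenerate right-hand sides have been studied as well, see for instance \cite{Liu}. In \eqref{CH}, however, the right-hand side is an unknown that may change sign, and there is no comparison principle. Existence, uniqueness and Sobolev regularity are well understood \cite{BE,KNP,KN}, but we know of no result on the size of $\BB$ or $\Gamma(t)$ along the evolution.

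\paragraph{Outline of this paper.}
Theorem~\ref{THM:V} settles both questions for $\tau>0$, with a uniform lower bound on $|\xi|$. Its proof in Section~\ref{SEC:V} uses the function $\tau\mu-u$, which is familiar from the pseudo-parabolic and phase-field forms of the viscous equation \cite{NCP,ES}. We observe that it solves an elliptic equation in which the multiplier does not appear.

For $\tau=0$ this structure is lost. Theorem~\ref{THM:R} nevertheless gives $|\BB|=0$ in one dimension and for radial solutions. In Section~\ref{SEC:R}, we show that an exponentially weighted mass decays very fast whenever $\BB$ is dense near the centre of the weight. Its growth at the remaining times is controlled through the entropy $\int(1-u)^{3/2}$. This is the endpoint entropy known from the thin-film equation \cite{BBDK,BBD}, and in our setting its dissipation bounds $\mu+1$ at the free boundary. The passage from a density point to unique continuation is in the spirit of \cite{PW}.

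We do not settle the case $\tau=0$, $n\ge2$ without symmetry. What we can prove there is stated in Theorem~\ref{THM:G} and shown in Section~\ref{SEC:G}.

\section{Notation and preliminaries}

\subsection{Notation}
We write $|E|$ for the Lebesgue measure of a set $E$, $\chi_E$ for its characteristic function, and $\operatorname{Per}(E;U)$ for its perimeter in $U$. The norm of $L^2(\Omega)$ is $\|\cdot\|$. The system is invariant under $(u,\mu,\xi)\mapsto-(u,\mu,\xi)$, so we mostly discuss the phase $u=1$. We set
\[
v:=1-u,\qquad f:=\mu+1,\qquad \chi:=\chi_{\{|u|<1\}},\qquad \BB^+:=\BB\cap\{u=1\}.
\]

\subsection{Assumptions}
The following assumptions are in force throughout.
\begin{enumerate}[label=(A\arabic*),leftmargin=*]
\item $\Omega\subset\R^n$ is a bounded connected open set with smooth boundary, and $\tau\ge0$.
\item $u_0\in H^1(\Omega)$, $|u_0|\le1$, and the mean value $m$ of $u_0$ lies in $(-1,1)$.
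\end{enumerate}
The condition on $m$ excludes only the data $u_0\equiv\pm1$.

\subsection{Known results and tools}

We use the following well-posedness result, see \cite{BE,KNP,KN}.

\begin{proposition}\label{PROP:WP}
System \eqref{CH} has a unique solution with $u\in C([0,\infty);L^2(\Omega))$ and
\[
u\in H^1(J;L^2(\Omega))\cap L^2(J;H^2(\Omega)),\quad \mu\in L^2(J;H^2(\Omega)),\quad \xi\in L^2(\Omega\times J)
\]
for all compact intervals $J\subset(0,\infty)$. The mean value of $u(t)$ is $m$, and
\begin{equation}\label{EN}
\|\nabla u(t)\|^2+2\int_0^t\|\nabla\mu\|^2\le\|\nabla u_0\|^2+|\Omega|\qquad\text{for all }t\ge0.
\end{equation}
If $\tau=0$, then also $u\in L^\infty(J;H^2(\Omega))$ and $\mu\in L^\infty(J;H^1(\Omega))$.
\end{proposition}

Weak derivatives vanish almost everywhere on level sets. Hence
\begin{equation}\label{AE}
\partial_tu=\Delta u=0,\quad \xi=\mu\pm1\quad\text{a.e. on }\{u=\pm1\},
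\qquad \tau\partial_tu-\Delta u=\chi(\mu+u)\quad\text{a.e.}
\end{equation}

We also need the strong density theorem, see \cite[Chapter IV]{Saks}.

\begin{lemma}\label{LEM:SAKS}
Let $E\subset\R^2$ be measurable. For almost every $X\in E$, we have $|R\setminus E|/|R|\to0$ as $\operatorname{diam}R\to0$, where $R$ ranges over the closed axis-parallel rectangles containing $X$.
\end{lemma}

The last tool is a version of Caffarelli's nondegeneracy argument \cite{Caf}.

\begin{lemma}\label{LEM:NULL}
Let $c>0$.
\begin{enumerate}[label=\textnormal{(\alph*)},leftmargin=*]
\item Let $\tau>0$, let $U\subset\R^{n+1}$ be open, and let $0\le w\in W^{2,1}_p(U)$ with $p>n+2$. If $\Delta w-\tau\partial_tw\ge c$ on $\{w>0\}$, then $U\cap\partial\{w>0\}$ is a null set.
\item Let $U\subset\R$ be open and $0\le w\in H^2(U)$. If $w''\ge c$ on $\{w>0\}$, then $U\cap\partial\{w>0\}$ consists of isolated points.
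\end{enumerate}
\end{lemma}

\begin{proof}
(a) Write $Q_r(x,t)=B_r(x)\times(t-r^2,t+r^2)$ and $c'=c/(2n+\tau)$. If $w(x_1,t_1)>0$, we apply the maximum principle to $w-c'(|x-x_1|^2+t_1-t)$ on $\{w>0\}\cap Q_r(x_1,t_1)\cap\{t\le t_1\}$. This gives $\sup_{Q_r(x_1,t_1)}w\ge c'r^2$. By continuity, the same holds at points of $\partial\{w>0\}$.

Almost every $X\in\{w=0\}$ is a density point of $\{w=0\}$ with respect to the cylinders $Q_r(X)$, and an $L^p$-Lebesgue point of $\partial_tw$ and $D^2w$ with value zero. At such a point, the parabolic Sobolev--Poincar\'e inequality provides affine functions $\ell_r$ of $x$ with $\sup_{Q_r(X)}|w-\ell_r|=o(r^2)$. Since $w$ vanishes on half of $Q_r(X)$, both $\ell_r$ and $w$ are $o(r^2)$ on $Q_r(X)$. Thus $X\notin\partial\{w>0\}$.

(b) As $w''=0$ a.e.\ on $\{w=0\}$, the function $w$ is locally convex. Its zero set is therefore locally an interval.
\end{proof}

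\section{Main results}

\subsection{The viscous equation}

\begin{theorem}\label{THM:V}
Let $\tau>0$ and $n\ge1$. There is $\delta>0$, depending only on $\Omega$, $\tau$, $m$ and an upper bound for $\|\nabla u_0\|$, such that the following holds.
\begin{enumerate}[label=\textnormal{(\roman*)},leftmargin=*]
\item We have $|\mu|\le1+2/\tau$ a.e.\ in $\Omega\times(0,\infty)$, and
\[
\delta\le|\xi|\le2+2/\tau\qquad\text{a.e. on }\{|u|=1\}.
\]
\item The function $u$ is continuous in $\Omega\times(0,\infty)$, and $|\Gamma(t)|=0$ for almost every $t>0$.
\item For every open $\Omega'\Subset\Omega$,
\[
\sup_{T\ge0}\int_T^{T+1}\operatorname{Per}\big(\{u(t)=\pm1\};\Omega'\big)\,dt<\infty .
\]
\end{enumerate}
\end{theorem}

\subsection{The equation without viscosity}

\begin{theorem}\label{THM:R}
Let $\tau=0$. Suppose that $n=1$, or that $n\ge2$, $\Omega$ is a ball or an annulus, and $u_0$ is radial. Then $|\BB|=0$, and $|\Gamma(t)|=0$ for almost every $t>0$.
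\end{theorem}

If $\tau=0$ and $n\le3$, Proposition~\ref{PROP:WP} shows that $u$ is continuous for $t>0$ and that $\mu(t)$ is continuous for almost every $t$. The point values in the next statement are thus well defined.

\begin{theorem}\label{THM:G}
Let $\tau=0$ and $n\le3$. There is no point $x_0\in\Omega$ such that
\[
|u(x_0,t)|=1\quad\text{and}\quad\mu(x_0,t)+u(x_0,t)=0
\]
for almost all $t$ in some nonempty open interval. In particular, the complement of $\BB$ has positive measure in every nonempty open subset of $\Omega\times(0,\infty)$.
\end{theorem}

\begin{remark}
For $\tau=0$, degenerate points can appear at positive times. On $\Omega=(-\pi,\pi)$, the function
\[
v(x,t)=\tfrac14\Big[(1-\cos x)^2+\tfrac12\big(e^{12(T-t)}-1\big)\cos2x\Big]
\]
solves $\partial_tv=-v''''-v''$. If $T$ is small, it takes values in $(0,2)$ for $0\le t<T$. Hence $u=1-v$ solves \eqref{CH} on $[0,T]$, and $u(0,T)=1$, $\mu(0,T)=-1$.
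\end{remark}

\begin{remark}\label{REM:ACT}
Let $|\BB|=0$ and $Q=\Omega\times J$ with $J\subset(0,\infty)$ compact. Suppose that $\xi_j\in\partial I_{[-1,1]}(u_j)$ and $(u_j,\xi_j)\to(u,\xi)$ in $L^1(Q)$. On the symmetric difference of $\{u_j=1\}$ and $\{u=1\}$, we have
\[
|u_j-u|+|\xi_j-\xi|\ge1-u+\max\{\xi,0\}.
\]
The right-hand side is positive a.e., so the measure of this symmetric difference tends to zero. Under the assumptions of Theorem~\ref{THM:V} or~\ref{THM:R}, every such approximation therefore recovers the pure phases.
\end{remark}

\section{Proof of Theorem~\ref{THM:V}}\label{SEC:V}

\paragraph{Step 1: An elliptic equation without multiplier.}
Fix a time at which \eqref{CH} and \eqref{AE} hold a.e.\ in $\Omega$, and put
\[
G_\pm:=1+\tau\pm(\tau\mu-u).
\]
By \eqref{CH1} and \eqref{AE}, we have $\Delta(\tau\mu-u)=\chi(\mu+u)$. Since $\pm\tau(\mu+u)=G_\pm-(1+\tau)(1\mp u)$, this becomes
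\begin{equation}\label{G}
-\tau\Delta G_\pm+\chi G_\pm=(1+\tau)\chi(1\mp u)\quad\text{in }\Omega,\qquad\partial_{\mathbf n}G_\pm=0\quad\text{on }\partial\Omega.
\end{equation}

There is $c_1>0$, depending only on $\Omega$, $m$ and the bound in \eqref{EN}, with
\begin{equation}\label{MIX}
\int_\Omega(1-u^2)\,dx\ge c_1.
\end{equation}
Otherwise, compactness would yield a function in $H^1(\Omega)$ with values in $\{-1,1\}$ and mean $m$. Such a function is constant, which contradicts $|m|<1$. In particular, $\chi\not\equiv0$.

Testing \eqref{G} with the negative part of $G_\pm$ shows that this negative part is constant and vanishes on $\{\chi=1\}$. Hence $G_\pm\ge0$. Consequently, $|\tau\mu-u|\le1+\tau$ and $G_\pm\le2(1+\tau)$.

\paragraph{Step 2: The lower bound.}
By \eqref{G}, the function $h_\pm:=-\tau\Delta G_\pm+G_\pm$ satisfies
\[
h_\pm=(1+\tau)\chi(1\mp u)+(1-\chi)G_\pm\ge\tfrac12(1-u^2).
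\]
The Neumann Green function of $1-\tau\Delta$ is bounded below by some $c_0=c_0(\Omega,\tau)>0$. Thus \eqref{MIX} gives $G_\pm\ge c_0c_1/2=:\tau\delta$. On $\{u=\pm1\}$, we have $G_\pm=\tau(1\pm\mu)=\tau|\xi|$ by \eqref{AE}. This proves (i).

\paragraph{Step 3: The free boundary.}
By (i) and \eqref{AE}, the function $\tau\partial_tu-\Delta u$ is bounded. Hence $u\in W^{2,1}_{p,\mathrm{loc}}$ for all $p<\infty$, and $u$ is continuous. On the set where $0<(1+\tau)v<\tau\delta/2$, we have
\[
\Delta v-\tau\partial_tv=\mu+u=\tau^{-1}\big(G_+-(1+\tau)v\big)\ge\delta/2.
\]
Lemma~\ref{LEM:NULL}(a) shows that the space-time boundary of $\{v>0\}$ is a null set. The same applies to $1+u$, and (ii) follows from Fubini's theorem.

\paragraph{Step 4: The perimeter.}
We use an $L^1$-estimate of the type introduced in \cite{BK}. Let $0\le\zeta\in C_c^\infty(\Omega)$ with $\zeta=1$ on $\Omega'$. For small $e\in\R^n$, write $D_ew=w(\cdot+e)-w$. The function $z=D_eu$ solves
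\[
\tau\partial_tz-\Delta z+D_e\xi=D_e(\mu+u),\qquad z\,D_e\xi\ge0.
\]
We test with $\zeta z/\sqrt{z^2+\eps}$ and let $\eps\to0$. On $\{z=0\}$, we use that $D_e\xi=D_e(\mu+u)$ a.e. Together with \eqref{EN}, this gives
\[
\int_T^{T+1}\!\!\int_\Omega\zeta|D_e\xi|\le\tau\int_\Omega\zeta|z(T)|+\int_T^{T+1}\!\!\int_\Omega\big(|\Delta\zeta||z|+\zeta|D_e(\mu+u)|\big)\le C|e|,
\]
with $C$ independent of $T>0$. By (i) and the sign conditions on $\xi$, we have $|D_e\xi|\ge\delta|D_e\chi_{\{u=\pm1\}}|$. We divide by $|e|$ and let $e\to0$ along the coordinate directions. Fatou's lemma yields (iii). \qed

\section{Proof of Theorem~\ref{THM:R}}\label{SEC:R}

\subsection{Reduction to one variable}

In the radial case, the solution is radial by uniqueness. We regard it as a function of $r=|x|$ on an open interval $I\subset(0,\infty)$. If $n=1$, we put $r=x$ and $I=\Omega$. Let
\[
(V,P,\Lambda):=r^{\frac{n-1}2}(v,f,\xi),\qquad q:=\frac{(n-1)(n-3)}{4r^2},\qquad p:=1-q,
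\]
where the factor is $1$ and $q=0$ if $n=1$. By Proposition~\ref{PROP:WP}, $V$ is continuous and $P$ is locally bounded on $I\times(0,\infty)$. Moreover, $P(t)\in C^1(I)$ for almost every $t$. On the open set $\{u>-1\}$, the system reads
\begin{equation}\label{ONE}
\dot V=-P''+qP,\qquad P=V''+pV+\Lambda,\qquad V\ge0,\quad\Lambda\ge0,\quad V\Lambda=0,
\end{equation}
where dots and primes denote derivatives in time and space. In particular, $V''=(P-pV)\chi_{\{V>0\}}$ is locally bounded.

Fix $(r_0,T)\in I\times(0,\infty)$ and $\rho,h_0>0$ such that
\begin{equation}\label{RHO}
[r_0-2\rho,r_0+2\rho]\times[T-h_0,T]\subset\big(I\times(0,\infty)\big)\cap\{u>-1\}.
\end{equation}
For large $k$, we pass to the variables $y=k(r-r_0)$ and $s=k^4t$, and we replace $V,p,q$ by $k^2V$, $k^{-2}p$, $k^{-2}q$ without changing the notation. Then \eqref{ONE} holds for $|y|<2k\rho$. The coefficients $p,q$ and their derivatives are $O(k^{-2})$, and
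\begin{equation}\label{BD}
|P|+|V''|\le C,\qquad0\le V\le Ck^2 .
\end{equation}
Here and below, constants may depend on the solution and on the rectangle in \eqref{RHO}, but not on $k$, $s$ or the parameter $\eps$ introduced later. We write $\RR$ for any quantity bounded by $Ck^Ce^{-k\rho}$.

Choose a smooth $\zeta$ with $0\le\zeta\le1$, $\zeta=1$ on $[-\rho,\rho]$ and support in $(-\frac32\rho,\frac32\rho)$. Choose a smooth positive function $E$ with $E(y)=e^{-|y|}$ for $|y|\ge1$. With the weights $\psi(y)=\zeta(y/k)E(y)$ and $\omega(y)=\zeta(y/k)E(y)^{3/2}$, we define
\[
M(s):=\int\psi V\,dy,\qquad N(s):=\int\omega V^{3/2}\,dy,\qquad\theta(s):=\big|\{|y|<2:V+\Lambda>0\}\big|.
\]
The functions $M$ and $N$ are absolutely continuous.

\subsection{A Lyapunov inequality}

\begin{proposition}\label{PROP:L}
There are $\beta,c,C>0$ such that, for all large $k$, the function $\LL=M^{3/2}+\beta N$ satisfies
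\[
\dot\LL\le(-c+C\theta)\LL+\RR\qquad\text{a.e. in }\big(k^4(T-h_0),k^4T\big).
\]
\end{proposition}

\begin{proof}
We work at a fixed time outside a null set. For $0<\eps<1$, put $S=\sqrt{V+\eps}$ and
\[
D_\eps:=\int\omega S(S'')^2,\qquad A_\eps:=\int\omega S(S')^2,\qquad N_\eps:=\int\omega S^3,\qquad D:=\limsup_{\eps\to0}D_\eps .
\]
The bounds \eqref{BD} imply $(V')^2\le CV$ on the support of $\omega$. Hence $|S'|+|SS''|\le C$ there. All error terms below that come from the region $|y|>k\rho$ are therefore of type $\RR$. For $|y|\le k\rho$, we have $|\omega'|+|\omega''|\le C\omega$.

\paragraph{Step 1: The entropy estimate.}
Integrating $\omega(S^3)''$ by parts twice gives
\begin{equation}\label{A}
2A_\eps=-\int\omega S^2S''+\frac13\int\omega''S^3\le(D_\eps N_\eps)^{1/2}+CN_\eps+\RR .
\end{equation}
The function $\varphi=\omega(S-\sqrt\eps)$ belongs to $W^{2,\infty}$ and vanishes on $\{V=0\}$. Thus $\Lambda\varphi=\Lambda\varphi''=0$ a.e., and \eqref{ONE} yields
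\[
\int\varphi\dot V=-\int(V''+pV)(\varphi''-q\varphi).
\]
As $\eps\to0$, the left-hand side tends to $\frac23\dot N$, and the contribution of $\omega\sqrt\eps$ to the right-hand side tends to zero. For the principal term, we use $V''=2SS''+2(S')^2$ together with
\[
\int\omega(S')^2S''=-\frac13\int\omega'(S')^3,\qquad\int\omega'(S')^3=-\int\omega''S(S')^2-2\int\omega'SS'S''.
\]
This leads to
\[
\int V''(\omega S)''=2D_\eps-\frac83\int\omega'SS'S''+2\int\omega''S^2S''-\frac43\int\omega''S(S')^2.
\]
The last three integrals, as well as all terms containing $p$ or $q$, are bounded in modulus by
\[
CD_\eps^{1/2}(A_\eps+N_\eps)^{1/2}+C(A_\eps+N_\eps)+\RR.
\]
By \eqref{A} and Young's inequality, this is at most $D_\eps+CN_\eps+\RR$. We conclude that
\begin{equation}\label{N1}
\tfrac23\dot N+D\le CN+\RR .
\end{equation}

Next, let $Z=S^{3/2}$, so that $(Z')^2=\frac94S(S')^2$. On any interval of length one and for any $\eta>0$, interpolation gives
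\[
\int Z^2\le\eta\int(Z')^2+C_\eta\Big(\int Z^{4/3}\Big)^{3/2}.
\]
We apply this on the intervals $(j,j+1)\subset(-k\rho,k\rho)$, $j\in\mathbb Z$, multiply by $e^{-3|j|/2}$ and sum. The result is
\[
N_\eps\le C\eta A_\eps+C_\eta\Big(\int\psi(V+\eps)\Big)^{3/2}+\RR.
\]
Inserting \eqref{A} and letting $\eps\to0$, we find $N\le\eta D+C_\eta M^{3/2}+\RR$ for every $\eta>0$. Therefore \eqref{N1} improves to
\begin{equation}\label{N2}
\dot N+c_1(N+D)\le C_1M^{3/2}+\RR
\end{equation}
with constants $c_1,C_1>0$.

\paragraph{Step 2: The dissipation controls $P$ at the free boundary.}
We claim that
\begin{equation}\label{TR}
E(b)P(b)\le CD^{2/3}\qquad\text{for all }b\in\partial\{V>0\}\text{ with }|b|\le k\rho .
\end{equation}
We may assume $a:=P(b)>0$. Then $V''=(P-pV)\chi_{\{V>0\}}\ge0$ near $b$, so $V$ is convex there. Hence $V$ is positive on one side of $b$, say to the right. We have $V(b)=V'(b)=0$ and $V''(y)\to a$ as $y\searrow b$. With $\ell=\sqrt{2\eps/a}$, the functions $x\mapsto\eps^{-1/2}S(b+\ell x)$ thus converge in $C^2([0,1])$ to $\sigma(x)=\sqrt{1+x^2}$. Consequently,
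\[
D\ge\lim_{\eps\to0}\int_b^{b+\ell}\omega S(S'')^2\,dy=\omega(b)\Big(\frac a2\Big)^{3/2}\int_0^1\sigma(\sigma'')^2\,dx,
\]
which proves \eqref{TR}.

\paragraph{Step 3: The weighted mass.}
By \eqref{ONE},
\begin{equation}\label{M0}
\dot M=-\int(\psi''-q\psi)(V''+pV)-\int(\psi''-q\psi)\Lambda .
\end{equation}
We have $\psi''''=\psi''=\psi$ for $1\le|y|\le k\rho$, and the coefficients $p,q$ are $O(k^{-2})$. For large $k$, integration by parts and H\"older's inequality therefore bound the first term by
\[
-\frac12M+C\int_{-1}^1V\,dy+\RR\le-\frac12M+C\theta^{1/3}N^{2/3}+\RR .
\]

We turn to the second term. By Lemma~\ref{LEM:NULL}(b), only countably many points of $\partial\{V>0\}$ satisfy $P>0$. Up to a null set, $\{\Lambda>0\}$ is thus contained in the interior of $\{V=0\}$. On each component $(b_-,b_+)$ of this interior, $\Lambda=P$ is a nonnegative solution of $P''=qP$. It is therefore either identically zero or strictly positive, and only the second case matters. We distinguish three types of components.

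\begin{enumerate}[label=(\alph*),leftmargin=*]
\item \emph{Components that do not meet $(-1,1)$.} Since $\psi''-q\psi\ge0$ for $1\le|y|\le k\rho$, their total contribution to \eqref{M0} is at most $\RR$.

\item \emph{Components that meet $(-1,1)$ and lie in $(-2,2)$.} As $q$ is small, we have
\[
P\le2\max\{P(b_-),P(b_+)\}\le CD^{2/3}
\]
on them, by \eqref{TR}. Their total length is at most $\theta$, so they contribute at most $C\theta D^{2/3}$.

\item \emph{Components that meet $(-1,1)$ and do not lie in $(-2,2)$.} There are at most two of them, they have length at least one, and their presence forces $\theta\ge1$. Each contributes
\[
-\int_{b_-}^{b_+}(\psi''-q\psi)P\,dy=\big[\psi P'-\psi'P\big]_{b_-}^{b_+}.
\]
Solving $P''=qP$ from $b_+$ gives $0\le P(b_+-1)=\alpha_1P(b_+)-\alpha_2P'(b_+)$ with $\alpha_i=1+O(k^{-2})$. Hence $P'(b_+)\le2P(b_+)$, and likewise $-P'(b_-)\le2P(b_-)$. We apply \eqref{TR} at endpoints with $|b_\pm|\le k\rho$ and \eqref{BD} at the others. The contribution is at most $CD^{2/3}+\RR\le C\theta D^{2/3}+\RR$.
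\end{enumerate}
Since $\theta\le4$, we arrive at
\begin{equation}\label{M1}
\dot M\le-\tfrac12M+C\theta^{1/3}(N+D)^{2/3}+\RR .
\end{equation}

\paragraph{Step 4: Combination.}
Let $\beta=1/(4C_1)$. We multiply \eqref{M1} by $\frac32M^{1/2}$. Young's inequality and $M\le Ck^2$ give
\[
\frac d{ds}M^{3/2}\le-\frac34M^{3/2}+\frac{\beta c_1}2(N+D)+C\theta M^{3/2}+\RR .
\]
Adding $\beta$ times \eqref{N2}, we obtain
\[
\dot\LL\le-\frac12M^{3/2}-\frac{\beta c_1}2N+C\theta M^{3/2}+\RR,
\]
and the assertion follows.
\end{proof}

\subsection{Completion of the proof}

\paragraph{Step 1: Vanishing near a density point.}
We regard $\BB^+$ as a subset of $I\times(0,\infty)$. Let $(r_0,T)\in\BB^+$ be a point at which the conclusion of Lemma~\ref{LEM:SAKS} holds, and let $\rho,h_0$ satisfy \eqref{RHO}. The number $\theta(k^4t)/4$ is the fraction of the interval $(r_0-2/k,r_0+2/k)$ that lies outside $\BB^+$ at time $t$. Hence there is $h\in(0,h_0]$, independent of $k$, such that
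\[
C\int_s^{k^4T}\theta\le\frac c2\,(k^4T-s)\qquad\text{for all }s\in[k^4(T-h),k^4T]
\]
and all large $k$, where $c,C$ are the constants of Proposition~\ref{PROP:L}. Gronwall's lemma and \eqref{BD} yield
\[
M(k^4T)^{3/2}\le\LL(k^4T)\le Ck^3e^{-chk^4/2}+\RR\le Ck^Ce^{-k\rho}.
\]
If $v(\cdot,T)$ were positive somewhere in $(r_0-\rho/2,r_0+\rho/2)$, we would have $M(k^4T)\ge e^{-k\rho/2}$ for large $k$. This is incompatible with the last estimate. Therefore
\begin{equation}\label{VAN}
v(\cdot,T)=0\qquad\text{on }(r_0-\rho/2,r_0+\rho/2).
\end{equation}

\paragraph{Step 2: Propagation.}
By Fubini's theorem, for almost every $T$ the following holds at almost every point $r_0$ of the slice $\BB_T^+$: we have $P(r_0,T)=0$, and \eqref{VAN} is valid for every $\rho$ admissible in \eqref{RHO}. On the interval in \eqref{VAN}, $P(\cdot,T)$ is a nonnegative solution of $P''=qP$ with an interior zero. It vanishes identically, so this interval belongs to $\BB_T^+$ up to a null set.

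By continuity of $u$, the radius $\rho$ can be chosen locally uniformly in $r_0\in\BB_T^+$. The essential support of $\chi_{\BB_T^+}$ is therefore both open and closed in $I$. It cannot equal $I$, because $u(T)\equiv1$ would contradict $m<1$. Hence it is empty, and $|\BB^+|=0$. By symmetry, $|\BB|=0$.

\paragraph{Step 3: The free boundary.}
For almost every $t$, we now know that $P(\cdot,t)>0$ a.e.\ on $\{v(t)=0\}$. By Lemma~\ref{LEM:NULL}(b), only countably many points of $I\cap\partial\{v(t)>0\}$ satisfy $P>0$. This boundary is thus a null set. The same holds for the other phase, and so $|\Gamma(t)|=0$. \qed

\section{Proof of Theorem~\ref{THM:G}}\label{SEC:G}

Suppose that such a point exists. By continuity of $u$ and by symmetry, we may assume that
\[
Y:=\{x\in\Omega: v(x,t)=f(x,t)=0\text{ for a.e. }t\in J\}
\]
is nonempty for some interval $J=[t_1,t_2]$ with $0<t_1<t_2$. The set $Y$ is closed in $\Omega$, since $v(t)$ and $f(t)$ are continuous for almost every $t$. We show that it is open.

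Let $x_0\in Y$, and choose $\rho>0$ with $B_{2\rho}(x_0)\Subset\Omega$ and $u>-1$ on $B_{2\rho}(x_0)\times J$. On this set,
\[
\partial_tv=-\Delta f,\qquad f=\Delta v+v+\xi,\qquad\xi\ge0 .
\]
Let $\Phi_k>0$ be the decaying fundamental solution of $k^2-\Delta$ on $\R^n$. Put $\psi=\zeta\,\Phi_k(\cdot-x_0)$, where $0\le\zeta\in C_c^\infty(B_{2\rho}(x_0))$ equals one on $B_\rho(x_0)$. Then $\psi\in L^2(\Omega)$, and for all $w\in H^2(\Omega)$,
\[
\int_\Omega\psi\Delta w=k^2\int_\Omega\psi w-w(x_0)+O\big(k^Ce^{-k\rho}\|w\|\big).
\]
We apply this to $f$ and to $v$. The function $M=\int_\Omega\psi v$ satisfies
\[
\frac{dM}{dt}+(k^4+k^2)M+k^2\int_\Omega\psi\xi=f(x_0)+k^2v(x_0)+O\big(k^Ce^{-k\rho}\big)
\]
a.e.\ in $J$. The point values vanish and $\psi\xi\ge0$. For every $T\in(t_1,t_2]$, it follows that
\[
M(T)\le Ce^{-k^4(T-t_1)}+Ck^Ce^{-k\rho}.
\]
Since $\Phi_k(x)\ge ck^{-1}e^{-k|x|}$ for $|x|\le\rho$ and large $k$, the limit $k\to\infty$ shows that $v(T)=0$ in $B_\rho(x_0)$.

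Consequently, for almost every $t\in J$, the function $f(t)=\xi(t)$ is harmonic and nonnegative in $B_\rho(x_0)$. It vanishes at $x_0$, hence in the whole ball. Thus $B_\rho(x_0)\subset Y$. As $\Omega$ is connected, we obtain $Y=\Omega$, which contradicts $m<1$.

Finally, if $\BB$ had full measure in an open cylinder, then \eqref{AE} and Fubini's theorem would provide a point of the kind just excluded. \qed

\end{document}
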